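\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}

\title[CMC hypersurfaces with finite index in $\HH^4$]{A short proof of compactness for CMC hypersurfaces with finite index in $\HH^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H. Hong's theorem that a complete constant mean curvature hypersurface in $\HH^4$ with $H>1$, finite index and finite topology is compact, and of its extension to $4$-manifolds with bounded geometry.

Adapting an idea of Munteanu and Wang, we bound the flux of the logarithm of a positive Jacobi function through a $\mu$-bubble. The divergence theorem then bounds the volume. No curvature estimate is needed, so the stable Bernstein theorem in $\R^4$ is not used.
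\end{abstract}

\maketitle

\section{Introduction}

The stable Bernstein problem asks whether a complete two-sided stable minimal hypersurface in $\R^{n+1}$ is flat. For $n=2$ it was solved by D. Fischer-Colbrie and R. Schoen \cite{FCS}, M. do Carmo and C. Peng \cite{dCP}, and A. Pogorelov \cite{Pog}. For $n=3$ it was solved by O. Chodosh and C. Li \cite{CLR4}. A companion question of M. do Carmo asks whether nonzero constant mean curvature (CMC) and finite index force a complete hypersurface to be compact. In hyperbolic space, where horospheres are stable, the corresponding range of the averaged mean curvature is $H>1$.

Throughout, hypersurfaces are connected, immersed, two-sided and without boundary; two-sidedness is automatic if $H\neq0$. For a CMC hypersurface $M\to X$ with unit normal $\bar\nu$ and second fundamental form $A_M$, put
\[
q=|A_M|^2+\Ric_X(\bar\nu,\bar\nu),\qquad Q(\varphi)=\int_M|\nabla\varphi|^2-q\varphi^2 .
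\]
The index of $M$ is the supremum of the dimensions of the subspaces of $C_c^\infty(M)$ on which $Q$ is negative definite, and $M$ is stable if its index is zero. Imposing $\int_M\varphi=0$ changes the index by at most one. We write $H_0^1(M)$ for the first de Rham cohomology with compact support.

The purpose of this paper is to give a simple proof of the following theorem of H. Hong \cite[Theorem 1.1]{Hong}.

\begin{theorem}\label{main}
Let $M$ be a complete CMC hypersurface in $\HH^4$ with $H>1$, finite index and $\dim H_0^1(M)<\infty$. Then $M$ is compact.
\end{theorem}

Hong also assumes that $M$ has finitely many ends. We do not use this, and in fact it follows from the other hypotheses by Lemma \ref{count}. Our argument also proves his more general result in $4$-manifolds with bounded geometry (Theorem \ref{general}).

In $\HH^3$ the theorem holds with no topological assumption, by work of A. da Silveira \cite{dS}. In $\HH^4$ the same is true when $H^2>\frac{10}{9}$ by X. Cheng \cite{Cheng}, and when $H^2>\frac{64}{63}$ by Q. Deng \cite{Deng}; see Z. Wang \cite{Wang} for a recent improvement. For $H$ near $1$ the assumption cannot be dropped: F. Gaia, R. Mazzeo and I. Miranda \cite{GMM} constructed stable examples with infinitely many ends.

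We know of two earlier proofs of Theorem \ref{main}. Both use M. Gromov's $\mu$-bubbles \cite{Gromov}, in the manner of O. Chodosh, C. Li and D. Stryker \cite{CLS}, to exhaust $M$ by domains with small boundary. The difficulty is to pass from the boundary to the volume inside.

Hong shows that the ends are nonparabolic, derives a global Poincar\'e inequality, bounds the diameter of the bubbles, and applies Bishop--Gromov comparison near them. The last step needs a bound on $|A_M|$, which he obtains by blow-up from the stable Bernstein theorem in $\R^4$. Miranda \cite[Theorem A.4]{Miranda} shows instead that the Cheeger constant of $M$ vanishes. Passing from there to the spectrum is the content of Buser's inequality, which again asks for a lower Ricci bound on $M$.

Our proof replaces all of this by one application of the divergence theorem. It runs as follows.
\begin{itemize}
\item Finite index gives a function $u=e^f$ that solves the Jacobi equation outside a compact set. There $-\Delta f\geq 3(H^2-1)$, so the volume of a large domain is controlled by the flux of $\nabla f$ through its boundary.
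\item We take the domain to be a $\mu$-bubble with weight $u$. Its second variation contains the square of the normal derivative of $f$, a term that is discarded in \cite{Hong}. Keeping it bounds the flux through each boundary component (Theorem \ref{flux}).
\item After holes are filled, at most $1+\dim H_0^1(M)$ boundary components remain. So $M$ has finite volume, and is therefore compact.
\end{itemize}

The idea of bounding a logarithmic gradient on a $\mu$-bubble and then integrating over the enclosed region is due to O. Munteanu and J. Wang \cite[Theorem 3.1]{MW}. They apply it to a positive eigenfunction of the Laplacian, to estimate the bottom of the spectrum of a $3$-manifold under a pointwise lower bound on scalar curvature. Their theorem does not apply here, because $R_M=9H^2-6-|A_M|^2$ has no a priori lower bound. What we add is the observation that the Jacobi function does two jobs at once: as a weight it absorbs $|A_M|^2$, and as a supersolution it measures volume.

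Apart from textbook facts, we quote only the existence of positive solutions from \cite{FCS} and the existence and regularity of $\mu$-bubbles.

As in \cite{Hong}, there is a consequence for minimal hypersurfaces.

\begin{theorem}\label{minimal}
Let $X^4$ satisfy $\Ric_X\geq1$, and let $M$ be a complete noncompact minimal hypersurface in $X$ with $\dim H_0^1(M)<\infty$. Then $M$ is not stable. If $X$ is complete or has bounded geometry, then $M$ has infinite index.
\end{theorem}

Section \ref{example} shows that the last assertion needs some hypothesis on $X$.

\section{Preliminary}

Let $M^3\to X^4$ be a complete noncompact CMC hypersurface. We denote its scalar curvature by $R_M$, its intrinsic balls by $B_s(p)$, and volume by $|\cdot|$. Our curvature hypothesis is that, for some $\delta>0$,
\begin{equation}\label{hyp}
3H^2+\Ric_X(e,e)\geq\delta\quad\text{for all unit vectors $e\in TX$ along $M$.}
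\end{equation}
In $\HH^4$ this holds with $\delta=3(H^2-1)$. Multiplying the metric by $2\delta$ reduces \eqref{hyp} to the case $\delta=\frac12$.

\begin{lemma}\label{jacobi}
Suppose that $M$ has finite index and that \eqref{hyp} holds with $\delta=\frac12$. Then there are $f,V\in C^\infty(M)$ and a compact set $K\subset M$ such that
\begin{align}
&\Delta f+|\nabla f|^2+V=0 &&\text{on } M,\label{eqf}\\
&V\geq\tfrac12,\qquad V+\tfrac12R_M\geq1 &&\text{on } M\setminus K.\label{eqV}
\end{align}
\end{lemma}

\begin{proof}
Since $|A_M|^2\geq3H^2$, we have $q\geq\frac12$. For an orthonormal basis $e_1,e_2,e_3$ of $T_pM$, the Gauss equation gives
\[
q+R_M=\sum_{i=1}^3\big(\Ric_X(e_i,e_i)+3H^2\big)\geq\tfrac32 .
\]
So $q$ satisfies both inequalities in \eqref{eqV} everywhere.

There is a compact set $K_0$ with $Q\geq0$ on $C_c^\infty(M\setminus K_0)$, as in \cite{FC}; otherwise $Q$ would be negative on infinitely many functions with disjoint supports. Take a smooth $\theta$ equal to $0$ near $K_0$ and to $\pi/2$ outside a compact set $K$. For $\varphi\in C_c^\infty(M)$, the Cauchy--Schwarz inequality gives
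\[
\int_M|\nabla\varphi|^2+\varphi^2|\nabla\theta|^2\geq\int_M|\nabla(\varphi\sin\theta)|^2\geq\int_Mq\varphi^2\sin^2\theta .
\]
Thus $V=q\sin^2\theta-|\nabla\theta|^2$ equals $q$ outside $K$, and $-\Delta-V$ is nonnegative on $C_c^\infty(M)$. On a complete noncompact manifold this is equivalent to the existence of $u>0$ with $\Delta u+Vu=0$ \cite[Theorem 1]{FCS}. Set $f=\log u$.
\end{proof}

We say that $X$ has bounded geometry if it is complete, its sectional curvature is bounded, and its injectivity radius has a positive lower bound. The next fact is due to K. Frensel \cite{Frensel}; we recall the proof.

\begin{lemma}\label{infinite}
If $X$ has bounded geometry, then $|M|=\infty$.
\end{lemma}

\begin{proof}
Let $p\in M$, and restrict $\phi=\frac12d_X(p,\cdot)^2$ to $M$. By Hessian comparison there are $s_0,C>0$, independent of $p$, such that for $s\leq s_0$ the function $\phi$ is smooth on $B_s(p)$ and satisfies $|\nabla\phi|\leq s$ and $\Delta\phi\geq3-Cs$ there. Integrating over $B_s(p)$, we find that $v(s)=|B_s(p)|$ satisfies $(3-Cs)v\leq sv'$ for almost every $s\leq s_0$. Hence $s^{-3}e^{Cs}v(s)$ is nondecreasing. It tends to $4\pi/3$ as $s\to0$, so $|B_{s_0}(p)|$ has a positive lower bound independent of $p$. Being complete and noncompact, $M$ contains infinitely many disjoint balls of radius $s_0$.
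\end{proof}

\section{$\mu$-bubble, flux estimate and volume bound}

This section is intrinsic. Here $M$ is any complete connected noncompact $3$-manifold with $f$, $V$ and $K$ satisfying \eqref{eqf} and \eqref{eqV}. A domain means a compact $3$-dimensional submanifold with smooth boundary. Its outward unit normal is $\nu$, and $f_\nu=\langle\nabla f,\nu\rangle$.

\subsection{Closed $\mu$-bubble}

\begin{theorem}\label{flux}
Every compact subset of $M$ is contained in a domain $\Omega$ such that each component $\Sigma$ of $\partial\Omega$ satisfies
\[
\int_\Sigma|f_\nu|\leq4\pi .
\]
\end{theorem}

\begin{proof}
Smoothing half the distance from a point gives a smooth proper function $\rho\colon M\to[0,\infty)$ with $|\nabla\rho|\leq1$. Choose $t$ so that $\{\rho<t\}$ contains $K$ and the given set, and so that $t$, $t+\pi$, $t+2\pi$ are regular values. On $N=\{t<\rho<t+2\pi\}$ define
\begin{equation}\label{eqh}
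h=\cot\frac{\rho-t}{2},\qquad\text{so that}\qquad|\nabla h|\leq\tfrac12(1+h^2).
\end{equation}
Let $\Omega_0=\{\rho\leq t+\pi\}$. Among sets $\Omega$ of finite perimeter that agree with $\Omega_0$ outside a compact subset of $N$, minimize
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega}e^f-\int_N(\chi_\Omega-\chi_{\Omega_0})\,he^f .
\]

Since $h\to+\infty$ at $\{\rho=t\}$ and $h\to-\infty$ at $\{\rho=t+2\pi\}$, a minimizer exists and is a domain with $\partial\Omega\subset N$ \cite[Proposition 12]{CLbubble}. We recall the reason. Near $\partial N$ the field $Y=\nabla\rho/|\nabla\rho|$ is smooth, so $\operatorname{div}(e^fY)-he^f$ is negative near $\{\rho=t\}$ and positive near $\{\rho=t+2\pi\}$. By the divergence theorem, for a fixed small $\epsilon>0$, adding $\{\rho<t+\epsilon\}$ to a competitor and removing $\{\rho>t+2\pi-\epsilon\}$ does not increase $\mathcal A$. Compactness in $BV$ then gives a minimizer, and its boundary is smooth by the regularity theory in dimension three.

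Let $\Sigma$ be a component of $\partial\Omega$, with second fundamental form $A_\Sigma$, Gauss curvature $K_\Sigma$, and non-averaged mean curvature $H_\Sigma=\operatorname{div}_\Sigma\nu$. The first variation of $\mathcal A$ with normal speed $\varphi\in C^\infty(\Sigma)$ is $\int_\Sigma(H_\Sigma+f_\nu-h)\varphi e^f$. Hence
\begin{equation}\label{first}
H_\Sigma+f_\nu=h .
\end{equation}
Along this variation, $H_\Sigma$ has derivative $-\Delta_\Sigma\varphi-(|A_\Sigma|^2+\Ric_M(\nu,\nu))\varphi$, and $f_\nu$ has derivative $\varphi\nabla^2f(\nu,\nu)-\langle\nabla^\Sigma f,\nabla^\Sigma\varphi\rangle$. After an integration by parts, the second variation therefore reads
\[
0\leq\int_\Sigma e^f|\nabla^\Sigma\varphi|^2+\big(\nabla^2f(\nu,\nu)-|A_\Sigma|^2-\Ric_M(\nu,\nu)-h_\nu\big)\varphi^2e^f .
\]
By \eqref{eqf} and the Gauss equation,
\begin{align*}
\nabla^2f(\nu,\nu)&=-V-|\nabla^\Sigma f|^2-f_\nu^2-H_\Sigma f_\nu-\Delta_\Sigma f,\\
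|A_\Sigma|^2+\Ric_M(\nu,\nu)&=\tfrac12\big(R_M+|A_\Sigma|^2+H_\Sigma^2\big)-K_\Sigma .
\end{align*}
Take $\varphi=e^{-f/2}$, so that $e^f|\nabla^\Sigma\varphi|^2=\frac14|\nabla^\Sigma f|^2$. The term $\Delta_\Sigma f$ integrates to zero. Dropping $\frac34|\nabla^\Sigma f|^2+\frac12|A_\Sigma|^2\geq0$, we obtain
\[
\int_\Sigma K_\Sigma\geq\int_\Sigma V+\tfrac12R_M+\tfrac12f_\nu^2+\tfrac12(H_\Sigma+f_\nu)^2+h_\nu .
\]
Now $V+\frac12R_M\geq1$ by \eqref{eqV}, and $\frac12(H_\Sigma+f_\nu)^2+h_\nu\geq-\frac12$ by \eqref{first} and \eqref{eqh}. As $\Sigma$ is closed and connected, the Gauss--Bonnet theorem gives
\[
4\pi\geq\int_\Sigma K_\Sigma\geq\int_\Sigma\tfrac12(1+f_\nu^2)\geq\int_\Sigma|f_\nu| .\qedhere
\]
\end{proof}

\subsection{A topological lemma and a volume inequality}
The following count is standard; compare \cite{CLR4} and \cite[Lemma 3.8]{Hong}.

\begin{lemma}\label{count}
Let $\Omega\subset M$ be a connected domain such that every component of $M\setminus\Omega$ is unbounded. Then $\partial\Omega$ has at most $1+\dim H_0^1(M)$ components.
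\end{lemma}

\begin{proof}
Give the components $\Sigma_1,\dots,\Sigma_m$ of $\partial\Omega$ disjoint collars $\Sigma_j\times[0,1]$ in $\Omega$, with $\Sigma_j=\Sigma_j\times\{0\}$. On the $j$th collar take a smooth function equal to $0$ near $\Sigma_j\times\{0\}$ and to $1$ near $\Sigma_j\times\{1\}$. Its differential extends by zero to a closed compactly supported form $\omega_j$ on $M$.

Suppose that $\sum c_j\omega_j=d\psi$ with $\psi\in C_c^\infty(M)$. Then $\psi$ is constant on each component of $M\setminus\Omega$, and so vanishes there. Hence $\psi=c_j$ on $\Sigma_j\times\{1\}$. But $\psi$ is also constant on the connected set obtained from $\Omega$ by removing the collars $\Sigma_j\times[0,1)$. So $c_1=\dots=c_m$, and the classes of $\omega_1,\dots,\omega_{m-1}$ are linearly independent in $H_0^1(M)$.
\end{proof}

\begin{proposition}\label{volume}
If $b=\dim H_0^1(M)$ is finite, then
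\[
\int_MV\leq4\pi(1+b).
\]
In particular, $|M|<\infty$.
\end{proposition}

\begin{proof}
Let $B$ be any ball containing $K$, and let $\Omega\supset B$ be given by Theorem \ref{flux}. Replace $\Omega$ by its component containing $B$, and then add to it the bounded components of its complement. These two operations only delete boundary components. So the flux bound still holds on each component of $\partial\Omega$, and by Lemma \ref{count} there are now at most $1+b$ of them. Since $V>0$ outside $B$ and $V\leq-\Delta f$ everywhere,
\[
\int_BV\leq\int_\Omega V\leq-\int_\Omega\Delta f=-\int_{\partial\Omega}f_\nu\leq4\pi(1+b).
\]
Let $B$ exhaust $M$, and recall that $V\geq\frac12$ outside the compact set $K$.
\end{proof}

\section{Proof of main results}

We first prove the general statement, which contains \cite[Theorem 4.1]{Hong}.

\begin{theorem}\label{general}
Let $M$ be a complete CMC hypersurface in a Riemannian manifold $X^4$. Assume that \eqref{hyp} holds for some $\delta>0$, that $M$ has finite index, and that $\dim H_0^1(M)<\infty$. Then $M$ has finite volume. If $X$ has bounded geometry, then $M$ is compact.
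\end{theorem}

\begin{proof}
Suppose that $M$ is noncompact, and rescale so that $\delta=\frac12$. Lemma \ref{jacobi} and Proposition \ref{volume} give $|M|<\infty$. If $X$ has bounded geometry, this contradicts Lemma \ref{infinite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $\HH^4$ has bounded geometry, and \eqref{hyp} holds with $\delta=3(H^2-1)>0$. Apply Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Here \eqref{hyp} holds with $\delta=1$. If $X$ is complete, it is compact by Myers' theorem and so has bounded geometry. The second assertion thus follows from Theorem \ref{general}.

Now let $X$ be arbitrary and suppose that $M$ is stable. Then $|M|<\infty$ by Theorem \ref{general}. Test stability with a $1$-Lipschitz function equal to $1$ on $B_r(p)$ and to $0$ outside $B_{r+1}(p)$. Since $q\geq1$, we get $|B_r(p)|\leq|M\setminus B_r(p)|$, which fails for large $r$.
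\end{proof}

\section{An example in an incomplete ambient space}\label{example}

Without a hypothesis on $X$, finite volume in Theorem \ref{general} cannot be improved to compactness. In particular, the finite index case of \cite[Theorem 1.2]{Hong} should be read with the bounded geometry assumption of the theorem from which it is deduced. We build the ambient metric as in the example from \cite{CLS} recalled in the introduction of \cite{Hong}.

Let $M=\R\times\mathbb S^2$ with $g_M=dr^2+a(r)^2g_{\mathbb S^2}$, where $a>0$ is smooth and equals $e^{-2|r|}$ for $|r|\geq1$. Then $M$ is complete and $\dim H_0^1(M)=1$. For $|r|>1$ we have $R_M=2e^{4|r|}-24$ and $\Delta|r|=-4$. The second identity gives $\int|\nabla\varphi|^2\geq4\int\varphi^2$ for $\varphi\in C_c^\infty(\{|r|>1\})$, so the essential spectrum of $-\Delta$ lies in $[4,\infty)$.

Choose a smooth $q\geq2$ with $q+R_M\geq6$, and with $q=2$ outside a compact set. Near $M\times\{0\}$ in $M\times\R$, consider the metric
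\[
dt^2+g_M+t^2\big(\Ric_M-\tfrac13(q+R_M)g_M\big).
\]
The slice $M\times\{0\}$ is totally geodesic, and along it the ambient Ricci tensor is $q\,dt^2+\frac13(q+R_M)g_M$. Hence $\Ric\geq1$ on some neighborhood $X$ of the slice. The operator $-\Delta-q$ is bounded below and has essential spectrum in $[2,\infty)$. So $M$ is a complete noncompact minimal hypersurface of finite index in $X$.

\begin{thebibliography}{99}

\bibitem{Cheng} X. Cheng, \emph{On constant mean curvature hypersurfaces with finite index}, Arch. Math. (Basel) \textbf{86} (2006), 365--374.

\bibitem{CLbubble} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. (2) \textbf{199} (2024), 707--740.

\bibitem{CLR4} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\R^4$}, Acta Math. \textbf{233} (2024), 1--31.

\bibitem{CLS} O. Chodosh, C. Li and D. Stryker, \emph{Complete stable minimal hypersurfaces in positively curved $4$-manifolds}, arXiv:2202.07708.

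\bibitem{dS} A. M. da Silveira, \emph{Stability of complete noncompact surfaces with constant mean curvature}, Math. Ann. \textbf{277} (1987), 629--638.

\bibitem{Deng} Q. Deng, \emph{Complete hypersurfaces with constant mean curvature and finite index in hyperbolic spaces}, Acta Math. Sci. Ser. B \textbf{31} (2011), 353--360.

\bibitem{dCP} M. do Carmo and C. K. Peng, \emph{Stable complete minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 903--906.

\bibitem{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Frensel} K. R. Frensel, \emph{Stable complete surfaces with constant mean curvature}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{27} (1996), 129--144.

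\bibitem{GMM} F. Gaia, R. Mazzeo and I. Miranda, \emph{Stable constant mean curvature hypersurfaces in $\HH^n$}, arXiv:2609.34283.

\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{Hong} H. Hong, \emph{CMC hypersurface with finite index in hyperbolic space $\HH^4$}, Adv. Math. (2025).

\bibitem{Miranda} I. Miranda, \emph{Finite index constant mean curvature hypersurfaces in low dimensions}, arXiv:2604.06141.

\bibitem{MW} O. Munteanu and J. Wang, \emph{Bottom spectrum and parabolicity of $3$-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

\bibitem{Pog} A. V. Pogorelov, \emph{On the stability of minimal surfaces}, Dokl. Akad. Nauk SSSR \textbf{260} (1981), 293--295.

\bibitem{Wang} Z. Wang, \emph{Finite index constant mean curvature hypersurfaces in space forms of dimension at most seven}, arXiv:2609.19120.

\end{thebibliography}

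\end{document}
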